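\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\SSS}{\mathcal S}
\newcommand{\cA}{\overline{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Oka principle for $\Psi^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Cartan's lemma and the Oka--Grauert principle fail for $\Psi^*$-algebras. There is a nuclear, spectrally invariant Fr\'echet $*$-algebra $A$ of pseudodifferential operators such that every Stein manifold of positive dimension carries continuum many non-isomorphic holomorphic principal $A^\times$-bundles, all topologically trivial. We also find the form of the principle which holds for every $\Psi^*$-algebra: over a Stein manifold, each topological isomorphism class contains exactly one holomorphic isomorphism class of bundles spanned by their global sections.
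\end{abstract}
\maketitle

\section{Introduction}

Much of Banach algebra theory applies to algebras of pseudodifferential operators because these algebras contain the inverses of their invertible elements. Gramsch \cite{Gr84} made this into a definition. A $\Psi^*$-algebra is a Fr\'echet $*$-algebra $A$ of bounded operators on a Hilbert space $H$, continuously embedded in $\LL(H)$ and containing the identity, such that $a^{-1}\in A$ whenever $a\in A$ is invertible on $H$. Such an algebra has a holomorphic functional calculus and the same $K$-theory as its norm closure \cite{Bo,Gr84}.

The global theory of holomorphic operator functions rests on the Oka principle, which says that the holomorphic and the topological classifications of principal $A^\times$-bundles over a Stein manifold agree. For matrix algebras this is Grauert's theorem \cite{Gra}, whose simplest case is Cartan's factorisation lemma \cite{Ca}. Bungart \cite{Bu} extended it to Banach algebras. Gramsch \cite{Gr98} and Gramsch and Kaballo \cite{GK} developed and applied Oka principles for \emph{submultiplicative} $\Psi^*$-algebras, those which are projective limits of Banach algebras (see also \cite{Gl} for Birkhoff factorisation with coefficient algebras). The usual calculi are submultiplicative. The property is not part of the definition, however, and a Fr\'echet algebra with open group of units need not have it \cite{Ze}. To our knowledge it has remained open whether the Oka principle, or even Cartan's lemma, holds for every $\Psi^*$-algebra.

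We answer this question. In Section \ref{sec:pos} we prove, for an arbitrary $\Psi^*$-algebra, that the Oka principle holds for the bundles which are spanned by their global holomorphic sections, and that such bundles exist in every topological class. In Section \ref{sec:neg} we prove our main result, that the unrestricted principle is false. We construct a nuclear $\Psi^*$-algebra $A$ with self-adjoint elements $a,b$ for which the function
\[
(1+z)^a(1-z)^b
\]
has no Cartan factorisation. Consequently the Oka principle for $A$ fails over every Stein manifold of positive dimension, including the disc. So does the solvability of the Riemann--Hilbert problem (cf. \cite{Ro}), even for unitary monodromy and with no growth condition at the singular points.

Two ideas in the counterexample have predecessors. We start from Golod's nil algebras \cite{Go}, which Han and Saluta \cite{HS} recently used to obtain a non-regular Lie group with a complete model space. The comparison of growth in different fibres of a flat bundle by subharmonicity goes back to Skoda's counterexample to the Serre problem \cite{Sk}.

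\section{Preliminaries}

Let $A\subseteq\LL(H)$ be a $\Psi^*$-algebra. We write $\|\cdot\|$ for the operator norm, $\cA$ for the norm closure of $A$, and $A^\times$ for the group of units. The algebra $M_N(A)$ is a $\Psi^*$-algebra on $H^N$ \cite{Sc}.

The group $A^\times=A\cap\cA^\times$ is open in $A$, and hence inversion is continuous in the Fr\'echet topology \cite[Chapter 7]{Wa}. By the resolvent identity, the inverse of a smooth or holomorphic $A^\times$-valued function is again smooth or holomorphic. Cauchy integrals of resolvents therefore converge in $A$ (see \cite{Gr84}, and \cite{PP} for the Weyl--H\"ormander calculus). Thus, if $f$ is holomorphic on an open set $U\subseteq\CC$, then $c\mapsto f(c)$ is a continuous holomorphic map into $A$ on the open set of all $c\in A$ with spectrum in $U$. We use this for exponentials, logarithms and Riesz projections.

Manifolds are connected. An \emph{$A$-bundle} $E$ over a complex manifold $X$ is a bundle of right $A$-modules with fibre $A$, given by a continuous or holomorphic cocycle $g_{ij}:U_i\cap U_j\to A^\times$. This is the same datum as a principal $A^\times$-bundle. A section is a family $s_i:U_i\to A$ with $s_i=g_{ij}s_j$. It is a \emph{frame} at $x\in U_i$ if $s_i(x)\in A^\times$. The same cocycle defines an $\cA$-bundle $\overline E$. Bundles of higher rank are covered by replacing $A$ with $M_N(A)$.

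\begin{definition}
A holomorphic $A$-bundle over $X$ is \emph{spanned} if for every $x\in X$ it has a global holomorphic section which is a frame at $x$.
\end{definition}

Equivalently, evaluation of global holomorphic sections is onto each fibre.

We also use the bundles $PA^N$, where $P:X\to M_N(A)$ is a continuous or holomorphic idempotent. They are locally trivial, because for any two idempotents $P,P'$ the element $c=P'P+(1-P')(1-P)$ satisfies
\begin{equation}\label{eq:conj}
cP=P'c,\qquad c-1=(P'-P)(2P-1).
\end{equation}

We need three known facts about a Stein manifold $X$.
\begin{itemize}
\item[(O)] If $G$ is the group of units of a complex Banach algebra, the natural map from holomorphic to topological isomorphism classes of principal $G$-bundles over $X$ is bijective \cite{Bu}.
\item[(B)] $H^1(X,\OO(V))=0$ for every holomorphic Banach vector bundle $V$ over $X$ \cite{Bu,Le}.
\item[(W)] Let $K\subseteq X$ be compact and $\OO(X)$-convex, and let $V_0$ be a dense subspace of a Fr\'echet space $V$. Every $V$-valued function holomorphic near $K$ is a uniform limit on $K$ of elements of $\OO(X)\otimes V_0$.
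\end{itemize}
The last is the Oka--Weil theorem together with the density of $\OO(U)\otimes V$ in $\OO(U,V)$.

\section{The Oka principle for spanned bundles}\label{sec:pos}

In this section $A$ is any $\Psi^*$-algebra and $X$ is a Stein manifold. We fix an exhaustion of $X$ by $\OO(X)$-convex compact sets $K_\nu\subseteq\operatorname{int}K_{\nu+1}$, $\nu\geq1$. The first lemma is a form of the density argument of $K$-theory (cf. \cite{Bo}).

\begin{lemma}\label{lem:dense}
Let $E,F$ be locally trivial bundles of finitely generated projective $A$-modules over $X$.
\begin{itemize}
\item[$(i)$] A continuous (smooth, holomorphic) morphism $E\to F$ which induces an isomorphism $\overline E\to\overline F$ has a continuous (smooth, holomorphic) inverse $F\to E$.
\item[$(ii)$] If $\overline E$ and $\overline F$ are topologically isomorphic, so are $E$ and $F$. For smooth bundles the isomorphism can be chosen smooth.
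\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Locally the morphism is a function $\varphi$ with values in $fM_N(A)e$, where $e,f$ are fixed idempotents. Its inverse $\psi$ has values in $eM_N(\cA)f$. Choose $\psi'\in eM_N(A)f$ close to $\psi(x_0)$. Near $x_0$ the element $\psi'\varphi+1-e$ is close to $1$ in norm, so it is invertible in $M_N(A)$. The claim follows from $\psi=(\psi'\varphi+1-e)^{-1}\psi'$.

$(ii)$ Let $\varphi:\overline E\to\overline F$ be an isomorphism, and fix a continuous fibre norm on $\overline E$. Near each point there is a morphism $\varphi':E\to F$, constant in local trivialisations, with $\|\varphi^{-1}\varphi'-1\|<1$. This condition is convex. Patch these morphisms with a smooth partition of unity and apply $(i)$.
\end{proof}

\begin{lemma}\label{lem:runge}
Let $P:X\to M_N(A)$ be a holomorphic idempotent. Let $c$ be an $M_N(A)$-valued function, holomorphic near $K_\nu$ and commuting with $P$, such that $\|c-1\|<1$ on $K_\nu$. Then there are holomorphic maps $h_j:X\to GL_N(A)$ commuting with $P$ such that $h_j^{\pm1}\to c^{\pm1}$ in $M_N(A)$, uniformly on $K_\nu$.
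\end{lemma}

\begin{proof}
The function $\log c$ is holomorphic near $K_\nu$ with values in $M_N(A)$, and it commutes with $P$. By (W) it is a uniform limit on $K_\nu$ of functions $\lambda_j\in\OO(X,M_N(A))$. Take $h_j=\exp\big(P\lambda_jP+(1-P)\lambda_j(1-P)\big)$.
\end{proof}

\begin{lemma}\label{lem:idem}
Every topological $A$-bundle $E$ over $X$ is topologically isomorphic to $PA^N$ for some $N$ and some holomorphic idempotent $P:X\to M_N(A)$.
\end{lemma}

\begin{proof}
As $X$ has finite dimension, $E$ has a finite trivialising cover $U_1,\ldots,U_N$. Choose continuous real functions $\chi_i$ supported in $U_i$ with $\sum\chi_i^2=1$. Then $Q_0=(\chi_ig_{ij}\chi_j)$ is a continuous idempotent and $E\cong Q_0A^N$.

The structure groups of $Q_0\cA^N$ and $(1-Q_0)\cA^N$ are the unit groups of corners of $M_N(\cA)$. By (O) both bundles have holomorphic structures. Their sum is topologically trivial, hence holomorphically trivial. This gives a holomorphic idempotent $Q:X\to M_N(\cA)$ with $Q\cA^N\cong\overline E$ topologically.

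Approximate $Q$ on $K_\nu$ by an element of $\OO(X)\otimes M_N(A)$, and take its Riesz projection for the part of the spectrum near $1$. We obtain $M_N(A)$-valued idempotents $P_\nu$, holomorphic near $K_\nu$, with $\sup_{K_\nu}\|P_\nu-Q\|$ tending to zero as fast as we wish. By \eqref{eq:conj} we may assume that
\[
P_\nu=c_\nu^{-1}P_{\nu+1}c_\nu,\qquad \|c_\nu-1\|<2^{-\nu}\quad\mbox{on }K_\nu,
\]
with $c_\nu$ holomorphic near $K_\nu$ and $M_N(A)$-valued.

Fix an increasing fundamental sequence of seminorms on $M_N(A)$. Set $u_1=1$, $u_{\nu+1}=h_\nu u_\nu$ and $P'_\nu=u_\nu^{-1}P_\nu u_\nu$, where $h_\nu:X\to GL_N(A)$ is an approximation of $c_\nu$ from Lemma \ref{lem:runge} (with the idempotent $1$). Once $u_\nu$ is fixed, we can choose $h_\nu$ so that, on $K_\nu$, we have $\|h_\nu-1\|<2^{-\nu}$ and the $\nu$th seminorm of $P'_{\nu+1}-P'_\nu$ is less than $2^{-\nu}$.

Then $P'_\nu$ converges locally uniformly in $M_N(A)$ to a holomorphic idempotent $P$ on $X$. Also $u_\nu$ converges locally uniformly in norm to a map $u:X\to GL_N(\cA)$, and $P=u^{-1}Qu$. Hence $P\cA^N\cong\overline E$, and Lemma \ref{lem:dense} $(ii)$ completes the proof.
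\end{proof}

\begin{theorem}\label{thm:pos}
Let $A$ be a $\Psi^*$-algebra and $X$ a Stein manifold. Every topological $A$-bundle over $X$ is topologically isomorphic to a spanned holomorphic $A$-bundle, and the latter is unique up to holomorphic isomorphism. In particular, a holomorphic $A$-bundle is trivial if and only if it is topologically trivial and spanned.
\end{theorem}

\begin{proof}
The bundle $F=PA^N$ of Lemma \ref{lem:idem} is holomorphic, has fibre $A$, and is spanned by the sections $Pv$, $v\in A^N$. It remains to show that any spanned $E$ which is topologically isomorphic to $F$ is holomorphically isomorphic to it. By (O) there is a holomorphic isomorphism $\varphi:\overline F\to\overline E$.

We first approximate $\varphi$. Choose a relatively compact Stein neighbourhood $\Omega$ of $K_\nu$. There are global sections $s_1,\ldots,s_m$ of $E$ such that at each point of $\Omega$ one of them is a frame. They define a morphism $s$ from the trivial bundle $A^m$ to $E$ which has local holomorphic right inverses over $\Omega$. The kernel of the induced surjection
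\[
\operatorname{Hom}(\cA^N,\cA^m)\longrightarrow\operatorname{Hom}(\cA^N,\overline E)
\]
is therefore a holomorphic Banach bundle over $\Omega$. By (B) there is $h\in\OO(\Omega,M_{m\times N}(\cA))$ with $sh=\varphi P$. Approximate $h$ on $K_\nu$ by $h'\in\OO(X)\otimes M_{m\times N}(A)$, and let $\varphi_\nu$ be the restriction of $sh'$ to $F$. In this way we find global holomorphic morphisms $\varphi_\nu:F\to E$ such that
\[
d_\nu=\varphi^{-1}\varphi_\nu P+1-P\quad\mbox{satisfies}\quad\|d_\nu-1\|<1/3\quad\mbox{on }K_\nu.
\]

By Lemma \ref{lem:dense} $(i)$, $\varphi_\nu$ is an isomorphism near $K_\nu$. Consequently
\[
c_\nu=d_{\nu+1}^{-1}d_\nu=\varphi_{\nu+1}^{-1}\varphi_\nu P+1-P
\]
is holomorphic near $K_\nu$ with values in $M_N(A)$. It commutes with $P$, and $\|c_\nu-1\|<1$ on $K_\nu$. Let $h_\nu$ be an approximation of $c_\nu$ from Lemma \ref{lem:runge}, and put $u_1=1$, $u_{\nu+1}=h_\nu u_\nu$ and $\psi_\nu=\varphi_\nu u_\nu|_F$. On $K_\nu$,
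\[
\psi_{\nu+1}=\psi_\nu k_\nu|_F,\qquad k_\nu=u_\nu^{-1}c_\nu^{-1}h_\nu u_\nu .
\]

The holomorphic morphisms $F\to E$ form a Fr\'echet space. It has an increasing fundamental sequence of seminorms whose $\nu$th member depends only on the restriction to $K_\nu$. Choose the $h_\nu$ successively so that this seminorm of $\psi_{\nu+1}-\psi_\nu$ and $\sup_{K_\nu}\|k_\nu-1\|$ are both less than $2^{-\nu}$. Then $\psi_\nu$ converges to a holomorphic morphism $\psi:F\to E$. On $K_\mu$ the product $k_\mu k_{\mu+1}\cdots$ converges in $GL_N(\cA)$ and commutes with $P$, so $\psi$ induces an isomorphism $\overline F\to\overline E$. By Lemma \ref{lem:dense} $(i)$, $\psi$ is a holomorphic isomorphism.
\end{proof}

\section{Failure of Cartan's lemma and of the Oka principle}\label{sec:neg}

By Theorem \ref{thm:pos}, the Oka principle holds for $A$ over $X$ exactly when all holomorphic $A$-bundles over $X$ are spanned. We now construct a bundle which is not. We first find a Fr\'echet algebra $B$ in which the obstruction appears, and then a $\Psi^*$-algebra which maps to $B$.

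Let $\mathcal F=\bigoplus_{n\geq0}\mathcal F_n$ be the free complex $*$-algebra on self-adjoint letters $X_1,X_2$, graded by word length. Golod's theorem \cite{Go} gives a homogeneous ideal $J$ such that $R=\mathcal F/J=\bigoplus R_n$ has infinite dimension, while every element of $\bigoplus_{n\geq1}R_n$ is nilpotent. Both properties persist if $J$ is replaced by $J\cap J^*$, so we assume $J=J^*$. Let $x_1,x_2\in R_1$ be the images of the letters. As they generate $R$, we have $R_n\neq0$ for every $n$.

Give $\mathcal F_n$ the $\ell^1$-norm in the basis of words, and $R_n$ the quotient norm $|\cdot|$. Then $|uv|\leq|u||v|$ and $|u^*|=|u|$ for homogeneous elements. The unit ball of $R_n\ne0$ is the absolutely convex hull of the images of the words. Hence
\begin{equation}\label{eq:word}
\mbox{for every }n\geq1\mbox{ there are }i_1,\ldots,i_n\in\{1,2\}\mbox{ with }|x_{i_1}\cdots x_{i_n}|=1.
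\end{equation}

The space $R_1\oplus\cdots\oplus R_d$ is the union of the algebraic sets $\{u\,|\,u^N=0\}$, $N\geq1$. By Baire's theorem one of them has an interior point, so it is the whole space. We can therefore fix a strictly increasing function $\kappa:\NN\to\NN$, with $\kappa(0)=0$ and $\kappa(d)\geq2d$, such that
\begin{equation}\label{eq:kappa}
u\in R_1\oplus\cdots\oplus R_d\quad\Longrightarrow\quad(1-u)^{-1}\in R_0\oplus\cdots\oplus R_{\kappa(d)}.
\end{equation}
Define weights, non-decreasing in both $n$ and $k$, by
\[
\omega_0(n)=1,\qquad\omega_1(n)=e^{n!},\qquad\omega_{k+1}(n)=\kappa(n)!\,\omega_k(\kappa(n)),\quad k\geq1.
\]
Let $B$ be the space of formal series $u=\sum_{n\geq0}u_n$, $u_n\in R_n$, such that
\[
|u|_k=\sum_{n\geq0}\omega_k(n)|u_n|<\infty,\qquad\forall k\in\NN.
\]

\begin{lemma}\label{lem:B}
$B$ is a nuclear Fr\'echet $*$-algebra, and every $u\in B$ with $u_0\neq0$ is invertible in $B$.
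\end{lemma}

\begin{proof}
The space $B$ is complete, the involution preserves each norm, and $|\cdot|_0$ is submultiplicative. Let $k\geq1$. Since $i+j\leq\kappa(\max\{i,j\})$, we have $\omega_k(i+j)\leq\omega_{k+1}(i)\omega_{k+1}(j)$, and hence $|uv|_k\leq|u|_{k+1}|v|_{k+1}$. The identity of $R_n$ has nuclear norm $\dim R_n\leq2^n$, while $\omega_k(n)/\omega_{k+1}(n)\leq1/n!$. Thus $B$ is nuclear.

For the last claim it suffices to show that the formal series $v=(1-u)^{-1}$ belongs to $B$ when $u\in B$ and $u_0=0$. Put $c=\max\{1,|u|_0\}$. The recursion $v_n=\sum_{j=1}^nu_jv_{n-j}$ gives $|v_n|\leq c^n$.

Given $n\geq1$, choose $d\geq0$ with $\kappa(d)<n\leq\kappa(d+1)$. Put $u'=u_1+\cdots+u_d$ and $v'=(1-u')^{-1}$. As before $|v'_l|\leq c^l$ for all $l$, and $v'_n=0$ by \eqref{eq:kappa}. The component of degree $n$ of the identity $v=v'+v(u-u')v'$ therefore yields
\[
|v_n|\leq nc^n\sum_{j>d}|u_j|\leq\frac{nc^n|u|_{k+1}}{\omega_{k+1}(d+1)}\leq\frac{nc^n}{n!}\cdot\frac{|u|_{k+1}}{\omega_k(n)}.
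\]
Hence $|v|_k<\infty$ for every $k$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $S$ be a connected Riemann surface and let $\gamma_1,\gamma_2:S\to S$ be holomorphic. If a holomorphic function $w=\sum w_n:S\to B$ satisfies
\[
w\circ\gamma_j=e^{2\pi ix_j}w,\qquad j=1,2,
\]
then $w_0$ vanishes identically.
\end{lemma}

\begin{proof}
Fix $z_0\in S$ and a closed coordinate disc $\Delta$ centred at $z_0$. Choose a connected relatively compact open set $V$ containing $\Delta\cup\gamma_1\Delta\cup\gamma_2\Delta$. By the three circles theorem along a finite chain of discs, there is $\theta\in(0,1)$ such that
\begin{equation}\label{eq:three}
\sup_{\gamma_1\Delta\cup\gamma_2\Delta}|f|\leq\Big(\sup_\Delta|f|\Big)^\theta
\end{equation}
for every holomorphic $f$ on $V$ with $|f|\leq1$. By the Hahn--Banach theorem, the same $\theta$ works for functions with values in any Banach space.

Put $m_j=e^{2\pi ix_j}$ and $M=1+\sup_V|w|_1$. For $\gamma=\gamma_{j_1}\circ\cdots\circ\gamma_{j_l}$ we have $w\circ\gamma=m_{j_1}\cdots m_{j_l}w$. Fix $n\geq1$. Since $|m_j|_0\leq e^{2\pi}$, the $R_n$-valued functions
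\[
f_\gamma=M^{-1}e^{-2\pi n}\,w_n\circ\gamma,\qquad l\leq n,
\]
are bounded by $1$ on $V$. For the empty word, $\sup_\Delta|f_{\mathrm{id}}|\leq e^{-n!}$. For $l<n$, \eqref{eq:three} gives $\sup_\Delta|f_{\gamma\circ\gamma_j}|\leq(\sup_\Delta|f_\gamma|)^\theta$. By induction on $l$,
\begin{equation}\label{eq:small}
|w_n(\gamma z_0)|\leq M\exp(2\pi n-\theta^nn!),\qquad l\leq n.
\end{equation}

Take $i_1,\ldots,i_n$ as in \eqref{eq:word} and consider the element
\[
(m_{i_1}-1)\cdots(m_{i_n}-1)\,w(z_0).
\]
Its component of degree $n$ is $(2\pi i)^nx_{i_1}\cdots x_{i_n}w_0(z_0)$. On the other hand, expanding the product writes it as a sum of $2^n$ terms $\pm w(\gamma z_0)$ with $l\leq n$. By \eqref{eq:small},
\[
(2\pi)^n|w_0(z_0)|\leq2^nM\exp(2\pi n-\theta^nn!).
\]
Letting $n\to\infty$ gives $w_0(z_0)=0$.
\end{proof}

The algebra $B$ has non-zero self-adjoint nilpotents, so it is not a $*$-algebra of operators. We use it instead to constrain the Taylor series of operator-valued functions at one point.

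\begin{lemma}\label{lem:A}
There are a nuclear $\Psi^*$-algebra $A$ on $L^2(\RR^2)$, consisting of pseudodifferential operators with symbols in $S^0_{0,0}$, a continuous unital homomorphism $\tau:A\to B$, and self-adjoint $a,b\in A$ with $\tau(a)=x_1$ and $\tau(b)=x_2$.
\end{lemma}

\begin{proof}
Let $\KK$ be the algebra of rapidly decreasing matrices on $\ell^2$. Its seminorms are $\|\Lambda^jk\Lambda^j\|$, where $\Lambda=\operatorname{diag}(1,2,\ldots)$. Let $A_0=\CC1+\SSS(\RR;\KK)$ act on $L^2(\RR;\ell^2)$ by pointwise multiplication. In the Hermite basis, $\KK$ is the algebra of Weyl operators on $L^2(\RR)$ with Schwartz symbols. So $A_0$ consists of the operators on $L^2(\RR^2_{t,y})$ with Weyl symbols $\lambda+k(t,y,\eta)$, $k\in\SSS(\RR^3)$. It is a nuclear Fr\'echet $*$-algebra.

We check that $A_0$ is a $\Psi^*$-algebra. Let $f=\lambda+k\in A_0$ be invertible as an operator. Testing $f$ and $f^*$ on functions concentrated near $t$ shows that every $f(t)$ is invertible, with $\|f(t)^{-1}\|\leq\|f^{-1}\|$. Hence all derivatives of $t\mapsto f(t)^{-1}$ are bounded in norm. Also $\lambda\neq0$, since $k(t)$ is compact. The multiplication $\KK\times\LL(\ell^2)\times\KK\to\KK$ is continuous, so
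\[
f^{-1}=\lambda^{-1}-\lambda^{-2}k+\lambda^{-2}kf^{-1}k\in A_0.
\]

Next we represent $\mathcal F$. For a word $W=X_{i_1}\cdots X_{i_n}$, $n\geq1$, let $e_{pq}$, $0\leq p,q\leq n$, be the matrix units of $\CC^{n+1}$. Define a $*$-representation $\rho_W$ by
\[
\rho_W(X_j)=\sum_{l:\,i_l=j}(e_{l-1,l}+e_{l,l-1}),\qquad j=1,2.
\]
For a word $W'$ of length $n$, the $(0,n)$ entry of $\rho_W(W')$ is $1$ if $W'=W$ and $0$ otherwise. Put $\rho(X_j)=\bigoplus_W\varepsilon_W\rho_W(X_j)$, with $\varepsilon_W>0$ decreasing so fast that $\rho(X_j)\in\KK$. This defines a unital $*$-homomorphism $\rho:\mathcal F\to\CC1+\KK$ which is injective on every $\mathcal F_n$.

Let $A$ consist of those $f\in A_0$ for which
\[
\frac{f^{(n)}(0)}{n!}=\rho(\xi_n)\ \mbox{ with }\xi_n\in\mathcal F_n\mbox{ for all }n\geq0,\qquad\mbox{and}\qquad\tau(f):=\sum_n(\xi_n+J)\in B.
\]
The $\xi_n$ are unique and depend continuously on $f$ in the topology of $A_0$. By the Leibniz rule, $A$ is a unital $*$-algebra and $\tau$ is a homomorphism. The spaces $\rho(\mathcal F_n)$ have finite dimension, so the graph of $\tau$ is closed in $A_0\times B$. With the graph topology, $A$ is a nuclear Fr\'echet algebra and $\tau$ is continuous.

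Suppose that $f\in A$ is invertible as an operator. Then $f^{-1}\in A_0$ and $\xi_0\neq0$. The Taylor coefficients of $f^{-1}$ at $0$ are the $\rho(\eta_n)$, where $\sum\eta_n$ is the formal inverse of $\sum\xi_n$. Thus $\sum(\eta_n+J)$ is the formal inverse of $\tau(f)$, which lies in $B$ by Lemma \ref{lem:B}. Hence $f^{-1}\in A$, and $A$ is a $\Psi^*$-algebra.

Finally, take a real $\chi\in\mathcal C_c^\infty(\RR)$ with $\chi(t)=t$ near $0$, and put $a=\chi\rho(X_1)$, $b=\chi\rho(X_2)$.
\end{proof}

We can now prove the main theorem. Cover $\CC$ by
\[
U_+=\CC\setminus(-\infty,-1],\qquad U_-=\CC\setminus[1,\infty).
\]
Using the principal logarithm, define $(1+z)^a=\exp(a\log(1+z))$ on $U_+$ and $(1-z)^b=\exp(b\log(1-z))$ on $U_-$.

\begin{theorem}\label{thm:neg}
The nuclear $\Psi^*$-algebra $A$ and the self-adjoint elements $a,b$ of Lemma \ref{lem:A} have the following properties. In $(i)$ and $(ii)$, $D\subseteq\CC$ is any convex open set containing $[-1,1]$.
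\begin{itemize}
\item[$(i)$] There is no multivalued holomorphic $A^\times$-valued function on $D\setminus\{\pm1\}$ whose monodromy around $-1$ and $1$ is left multiplication by the unitaries $e^{2\pi ia}$ and $e^{2\pi ib}$, respectively.
\item[$(ii)$] The function
\[
g(z)=(1+z)^a(1-z)^b,\qquad z\in U_+\cap U_-,
\]
cannot be written on $D\cap U_+\cap U_-$ as $g_-g_+$ with holomorphic $g_\pm:D\cap U_\pm\to A^\times$.
\item[$(iii)$] Every Stein manifold of positive dimension carries continuum many pairwise non-isomorphic holomorphic $A$-bundles which are topologically trivial and not spanned.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\epsilon(f)=\tau(f)_0$. This is a continuous character of $A$ with $\epsilon(a)=\epsilon(b)=0$, and it does not vanish on $A^\times$. Let $S$ be the universal cover of $D\setminus\{\pm1\}$.

$(i)$ Such a function is a holomorphic map $w:S\to A^\times$ with
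\begin{equation}\label{eq:equiv}
w\circ\gamma_1=e^{2\pi ia}w,\qquad w\circ\gamma_2=e^{2\pi ib}w
\end{equation}
for two deck transformations $\gamma_1,\gamma_2$. Lemma \ref{lem:mono}, applied to $\tau\circ w$, gives $\epsilon\circ w=0$, a contradiction.

$(ii)$ Let $E$ be the holomorphic $A$-bundle over $\CC$ with transition function $g$. A holomorphic section over $D$ is a pair $s_\pm\in\OO(D\cap U_\pm,A)$ with $s_-=gs_+$. We prove that
\begin{equation}\label{eq:noframe}
\mbox{no holomorphic section of }E\mbox{ over }D\mbox{ is a frame at any point.}
\end{equation}
This implies $(ii)$, since a factorisation would give the frame $s_-=g_-$, $s_+=g_+^{-1}$.

On the star-shaped domain $D_0=D\cap U_+\cap U_-$ put
\[
w(z)=(1+z)^{-a}s_-(z)=(1-z)^bs_+(z).
\]
The first expression continues $w$ across the left slit, where $s_-$ is holomorphic. The continuation equals $e^{\pm2\pi ia}w$, with the sign depending on the direction of crossing. In the same way, the second expression continues $w$ across the right slit to $e^{\pm2\pi ib}w$. These continuations are constant left multiples of $w$, so the process can be repeated indefinitely. Hence $w$ extends holomorphically to $S$, and satisfies \eqref{eq:equiv} for the deck transformations given by suitably oriented loops around $-1$ and $1$.

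By Lemma \ref{lem:mono}, $\epsilon\circ w=0$. On $D_0$ we have $\epsilon\circ s_\pm=\epsilon\circ w$. So $\epsilon\circ s_\pm$ vanish identically, which proves \eqref{eq:noframe}.

$(iii)$ Let $X$ be a Stein manifold of positive dimension. Choose $f\in\OO(X)$ with a zero at which $df\neq0$. After multiplying $f$ by a large constant, there is a holomorphic map $\sigma:\{|z|<3\}\to X$ with $f\circ\sigma=\mathrm{id}$. For $0<r<1$ put
\[
E_r=(f-ir)^*E.
\]
These bundles are topologically trivial, because $\CC$ is contractible.

Let $r,r'\in(0,1)$ be distinct. Put $D=\{|\operatorname{Re}z|<3/2,\ |\operatorname{Im}z|<|r-r'|\}$, and define $\iota:D\to X$ by $\iota(z)=\sigma(z+ir)$. Then $\iota^*E_r=E|_D$, so $E_r$ is not spanned, by \eqref{eq:noframe}. The bundle $\iota^*E_{r'}$ is the pull-back of $E$ by $z\mapsto z+i(r-r')$. This map sends $D$ into $\CC\setminus\RR\subseteq U_+$, so $\iota^*E_{r'}$ is holomorphically trivial. Hence $E_r$ and $E_{r'}$ are not holomorphically isomorphic.
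\end{proof}

\begin{remark}
By (O), all the completed bundles $\overline{E_r}$ are holomorphically trivial. The bundles $E_r$ themselves are not even holomorphic direct summands of a trivial bundle $A^N$, because such a summand is spanned.
\end{remark}

\begin{remark}
The example can be stated as a property of an elliptic equation. By Lemma \ref{lem:dense} $(ii)$, $E$ has a smooth global frame $(\sigma_+,\sigma_-)$. Put $\alpha=\sigma_\pm^{-1}\partial_{\bar z}\sigma_\pm\in\mathcal C^\infty(\CC,A)$. A smooth function $u:D\to A$ solves
\[
\partial_{\bar z}u+\alpha u=0
\]
exactly when $(\sigma_+u,\sigma_-u)$ is a holomorphic section of $E$. By \eqref{eq:noframe}, no $A$-valued solution on $D$ is invertible at any point. By (O), the same equation has a solution $\CC\to\cA^\times$.
\end{remark}

\end{document}
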